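# A short proof of the asymptotic sieve for primes

Claude

*Autonomous unpublished manuscript*

## 1. Background and statement of the result

Selberg's examples [S] show that the classical sieve axioms cannot decide whether a sequence contains primes, and Bombieri's asymptotic sieve [B] describes how much they do decide. Friedlander and Iwaniec [FI] supplied the missing information through one further axiom, a bound for bilinear forms in the Möbius function. Their theorem is the framework for the proof [FI2] that $a^2+b^4$ is prime infinitely often. In this note we give a short proof of that theorem, with a slightly better error term. The only outside result we need is the prime number theorem.

We begin with the hypotheses of [FI]. Let $x\geqslant 3$, and let $(a_n)$ be nonnegative reals supported on squarefree integers. Put

$$A_d(t)=\sum_{n\leqslant t,\ d\mid n}a_n,\qquad A(t)=A_1(t),\qquad S(x)=\sum_{p\leqslant x}a_p\log p .$$

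We ask for two crude bounds,

$$A(\sqrt x)\ll A(x)(\log x)^{-2},\tag{1.1}$$

$$A_d(x)\ll d^{-1}\tau(d)^8A(x)\qquad (d\leqslant x^{1/3}).\tag{1.2}$$

Write $A_d(t)=g(d)A(t)+r_d(t)$, where $g$ is multiplicative and

$$0\leqslant g(p)<1,\qquad g(p)\ll p^{-1},\tag{1.3}$$

$$\sum_{p\leqslant t}g(p)=\log\log t+c_g+O\big((\log t)^{-10}\big)\qquad(t\geqslant2).\tag{1.4}$$

The expected value of $S(x)$ is then $HA(x)$, with the positive constant

$$H=\prod_p(1-g(p))\Big(1-\frac1p\Big)^{-1}.$$

The first main axiom is a level of distribution $D$ with $x^{2/3}<D<x$, namely

$$\sum_{d\leqslant D}\mu^2(d)|r_d(t)|\leqslant A(x)(\log x)^{-2^{22}}\qquad(t\leqslant x).\tag{R}$$

The second involves parameters $\delta\geqslant2$ and $2\leqslant\Delta\leqslant x$, and the coefficients $\gamma(n,C)=\sum_{d\mid n,\,d\leqslant C}\mu(d)$. It states that

$$\sum_m\Big|\sum_{\substack{N<n\leqslant2N\\ mn\leqslant x}}\gamma(n,C)\mu(mn)a_{mn}\Big|\leqslant A(x)(\log x)^{-2^{22}}\tag{B}$$

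whenever

$$\Delta^{-1}\sqrt D<N<\delta^{-1}\sqrt x,\qquad 1\leqslant C\leqslant x/D.\tag{B1}$$

THEOREM. *Under these hypotheses,*

$$S(x)=HA(x)\Big\{1+O\Big(\frac{\log\delta}{\log(\Delta x/D)}\Big)\Big\}.\tag{1.5}$$

*The implied constant depends only on $g$ and on the constants in* (1.1) *and* (1.2).

*Remarks.* Theorem 1 of [FI] has $\log\Delta$ in the denominator, so it is contained in (1.5). If $D\leqslant x^{1-\eta}$, we may now take $\Delta=2$ and still obtain the relative error $O_\eta(\log\delta/\log x)$. The bound $\Delta\leqslant x$ is tacit in [FI] and excludes only degenerate cases. Indeed, if $\Delta>\sqrt D$, then either (B1) admits some $N\in[\frac12,1)$, so that (B) forces $A(x)=0$, or (B) says nothing.

The difficulty lies in the gap between $u=\sqrt x/\delta$ and $\sqrt x$. After Vaughan's identity [V] and the use of (R) and (B), one is left with

$$\sum_{c>u}\sum_{b>u}\sum_\nu\Lambda(c)\mu(b)a_{cb\nu},\qquad cb\nu\leqslant x,$$

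and the trivial estimate for this is too large by a logarithm. Friedlander and Iwaniec, following Bombieri, recover the logarithm by multiplying the whole identity by an upper-bound sieve weight. That weight then enters every modulus, every main term and the bilinear forms, and the final estimate needs a two-dimensional sieve.

We observe that the remaining sum already contains a sieve. Only $\nu<\delta^2$ occur in it, so we may restrict $\nu$ to any set $\mathcal E$ containing the squarefree numbers of that size. If the members of $\mathcal E$ are not too large, (B) then lets us relax $b>u$ to $b\nu>u$. For squarefree $k=b\nu$ the completed coefficient is

$$\sum_{b\nu=k,\ \nu\in\mathcal E}\mu(b)=\mu(k)\sum_{\nu\mid k,\ \nu\in\mathcal E}\mu(\nu).\tag{1.6}$$

When $\mathcal E$ is the support of a combinatorial upper-bound sieve, the absolute value of (1.6) is exactly the sieve weight. So the other terms need no weight at all, and an ordinary one-dimensional sieve bound finishes the proof.

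This completion is the new step. A second saving is Lemma 3, which avoids the contour integration and the smooth-number estimate of [FI, §2]. From [FI] we retain the general plan, the divisor inequality in Lemma 1, the comparison of $g(n)$ with $1/n$, the logarithmic averaging of cutoffs, and the splitting (5.1) of $\Lambda$. Lemma 4 is the standard $\beta$-sieve of Rosser and Iwaniec, with the usual proof (compare [FI3, Ch. 6]).

The subject is also treated in [FI3, Ch. 18] and [H, Ch. 12]; our detailed comparison is with [FI] only. Sieve weights are combined with Vaughan-type identities in other ways in [G] and [Sr]. Gaps in the bilinear range are handled in [HL] and [FM], using bilinear estimates whose coefficients are not those allowed in (B).

## 2. Technical preliminaries

From now on $L=\log x$, $A=A(x)$, and $a_n=0$ for $n>x$. The symbol $\sum^\flat$ denotes a sum over squarefree integers. The theorem is trivial for bounded $x$, so we take $x\geqslant2^{12}$. We use the prime number theorem [MV, §6.2] in the forms

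$$\sum_{p\leqslant t}\frac1p=\log\log t+c_0+O\big((\log 2t)^{-10}\big)\quad(t\geqslant2),\qquad\sum_{m\leqslant t}\frac{\mu(m)}m\ll(\log 2t)^{-10}\quad(t\geqslant1).\tag{2.1}$$

LEMMA 1. *For $t\leqslant x$, and for $N,C$ as in* (B1), *we have*

$$\sum_{d\leqslant D}{}^{\flat}\,\tau_3(d)|r_d(t)|\ll AL^{-4},\tag{R$'$}$$

$$B(N,C):=\sum_m\tau_3(m)\Big|\sum_{N<n\leqslant2N}\gamma(n,C)\mu(n)a_{mn}\Big|\ll AL^{-4}.\tag{B$'$}$$

*Proof.* For squarefree $n$, the product $d$ of its $[\omega(n)/3]$ least prime factors satisfies $d\leqslant n^{1/3}$ and $\tau(n)\ll\tau(d)^3$. Hence (1.2) gives

$$\sum_na_n16^{\omega(n)}\ll\sum_{d\leqslant x^{1/3}}{}^{\flat}\,\tau(d)^{12}A_d(x)\ll AL^{2^{20}}.$$

Now insert the weight $\tau_3^2=9^\omega$ in the outer sums of (R) and (B). Estimate trivially, using $|r_d(t)|\leqslant A_d(x)+g(d)A$ and $|\gamma(n,C)|\leqslant2^{\omega(n)}$. Since $9+2\leqslant16$ and $\sum^\flat_{d\leqslant x}9^{\omega(d)}g(d)\ll L^9$, both weighted sums are $O(AL^{2^{20}})$. Cauchy's inequality with (R) and (B) proves the lemma, because $\mu(mn)=\mu(m)\mu(n)$ whenever $a_{mn}\neq0$. □

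LEMMA 2. *Let the functions $\phi_d(t)$ be continuous and piecewise smooth on $[1,x]$, and zero for $d>D$. Suppose that $|\phi_d(t)|+t|\phi_d'(t)|\ll\tau_3(d)L$. Then*

$$\sum_na_n\sum_{d\mid n}\phi_d(n)=\sum_na_n\sum_d{}^{\flat}\,g(d)\phi_d(n)+O(AL^{-2}).$$

*Proof.* By partial summation, a squarefree $d$ contributes $\phi_d(x)r_d(x)-\int_1^x\phi_d'(t)r_d(t)\,dt$ to the difference of the two sums. Apply (R′). □

The main terms will be evaluated by means of

$$M_\ell(t)=\sum_{b\leqslant t,\ (b,\ell)=1}\mu(b)g(b).$$

LEMMA 3. *For $\ell\geqslant1$ and $t\geqslant2$ we have $M_\ell(t)\ll(1+\omega(\ell))(\log t)^{-6}$. Moreover $\int_1^\infty M_1(t)\,dt/t=H$.*

*Proof.* Let $h$ be multiplicative, with $h(p^a)=p^{1-a}(p^{-1}-g(p)1_{p\nmid\ell})$ for $a\geqslant1$. Comparing Euler factors gives

$$M_\ell(t)=\sum_{km\leqslant t}h(k)\frac{\mu(m)}m.\tag{2.2}$$

Also $h(p^a)\ll p^{-a}$, and by (1.4)

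$$\sum_{k\leqslant t}|h(k)|\big(\tfrac32\big)^{\Omega(k)}\leqslant\prod_{p\leqslant t}\Big(1+\tfrac32\big(p^{-1}+g(p)\big)+O(p^{-2})\Big)\ll(\log t)^3.\tag{2.3}$$

By (2.1) and (2.3), the terms of (2.2) with $k\leqslant\sqrt t$ contribute $O((\log t)^{-7})$. For the others it suffices to show that

$$\sum_{\sqrt t<k\leqslant v}h(k)\ll(1+\omega(\ell))(\log t)^{-7}\qquad(v\leqslant t),\tag{2.4}$$

since the sum over $m$ costs one more logarithm.

Write $k=jq$, where $q$ is the full power of the largest prime dividing $k$. Then $k\leqslant q^{\Omega(j)+1}$, so $q>\xi=t^{1/(2\Omega(j)+2)}$. Fix $j$. The prime values of $q$ are all the primes in some interval beyond $\xi$. By (1.3), (1.4) and (2.1), the sum of $h(q)$ over them is $O((\log\xi)^{-10}+\omega(\ell)/\xi)$. The higher prime powers give $O(\xi^{-1/2})$. Altogether

$$\sum_qh(q)\ll(1+\omega(\ell))(\log\xi)^{-10}\ll(1+\omega(\ell))\big(\tfrac32\big)^{\Omega(j)}(\log t)^{-10}.$$

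Multiplying by $|h(j)|$ and using (2.3), we get (2.4).

Finally, for $s>0$,

$$\int_1^\infty M_1(t)\frac{dt}{t^{1+s}}=\frac1{s\zeta(1+s)}\prod_p\frac{1-g(p)p^{-s}}{1-p^{-1-s}}.$$

The logarithm of the factor at $p$ is $(p^{-1}-g(p))p^{-s}+O(p^{-2})$, and $\sum_p(p^{-1}-g(p))$ converges. By Abel's theorem the right side tends to $H$ as $s\to0$. On the left we use dominated convergence. □

If $\psi$ is continuous, piecewise smooth and eventually zero, then

$$\sum_{(b,\ell)=1}\mu(b)g(b)\psi(b)=-\int_1^\infty M_\ell(t)\psi'(t)\,dt.\tag{2.5}$$

If also $\ell\leqslant x$ and $\psi$ is constant on $[1,x^{1/4}]$, Lemma 3 gives

$$\sum_{(b,\ell)=1}\mu(b)g(b)\psi(b)\ll L^{-5}\int_1^\infty|\psi'(t)|\,dt.\tag{2.6}$$

LEMMA 4. *For $z\geqslant2$ there is a set $\mathcal E$ of squarefree integers $\nu\leqslant z^6$, containing every squarefree $\nu\leqslant z$, such that*

$$\rho(k):=\sum_{\nu\mid k,\ \nu\in\mathcal E}\mu(\nu)\geqslant0\quad(k\geqslant1),\qquad\sum_{\nu\in\mathcal E}\mu(\nu)g(\nu)\ll\frac1{\log z}.$$

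*Proof.* For primes $z\geqslant p_1>\dots>p_r$, put $Q_j=z^6/(p_1\cdots p_j)$. Let $\mathcal E$ consist of $1$ and the products $p_1\cdots p_r$ with $p_m^5\leqslant Q_m$ for all odd $m\leqslant r$. The assertions about size are immediate. Sort the excluded products by the first odd $m$ at which the condition fails. For any multiplicative $f$ this gives

$$\sum_{\nu\in\mathcal E}\mu(\nu)f(\nu)=\prod_{p\leqslant z}(1-f(p))+\sum_{m\ \mathrm{odd}}\ \sum_{p_1,\dots,p_m}f(p_1\cdots p_m)\prod_{p<p_m}(1-f(p)),$$

where the inner sum runs over the chains that first fail at $m$. The choice $f(\nu)=1_{\nu\mid k}$ shows that $\rho(k)\geqslant0$.

Now take $f=g$. In a chain that first fails at $m$, we have $p_j^5\leqslant Q_{j-1}$ for every $j<m$, and so $Q_j\geqslant Q_{j-1}^{4/5}$. Since $p_m^6>Q_{m-1}$, it follows that $\log p_m>(\frac45)^m\log z$. By (1.4) the first product is $O(1/\log z)$, and the inner sum is

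$$\ll\frac{(5/4)^m}{\log z}\cdot\frac{(m\log\frac54+O(1))^m}{m!}\ll\frac{(\frac54e\log\frac54)^m}{\log z}.$$

As $\frac54e\log\frac54<0.76$, the sum over $m$ converges. □

In particular, taking $z=x^{1/12}$ and using (1.1) and (R′), we obtain

$$S(x)\leqslant LA(\sqrt x)+L\sum_na_n\rho(n)\ll A.\tag{2.7}$$

## 3. A combinatorial identity

Choose

$$y=\max\{\sqrt D/\Delta,\ x^{1/4}\},\qquad u=\sqrt x/\delta,\qquad z=(\sqrt x/y)^{1/12}.$$

Then $(\Delta x/D)^{1/6}\leqslant z^{12}\leqslant x^{1/4}$, so it is enough to prove

$$S(x)=HA+O\Big(A\frac{\log\delta}{\log z}\Big).\tag{3.1}$$

If $z<\delta^2$ this follows from (2.7). We therefore assume $z\geqslant\delta^2$, and we have

$$4y^2\leqslant D,\qquad x/u^2\leqslant z,\qquad yz^6\leqslant u,\qquad z^6x/u\leqslant D.\tag{3.2}$$

The last inequality holds because $z^7\sqrt x\leqslant x^{31/48}$. Every $N$ in $(y,u)$ is admissible in (B1). Let $\mathcal E$ and $\rho$ be given by Lemma 4 for this $z$.

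We use cutoffs suited to dyadic intervals. Let $w(t)$ equal $0$ for $t\leqslant1$, $\log t/\log2$ for $1\leqslant t\leqslant2$, and $1$ for $t\geqslant2$. For $v\geqslant y$ we have

$$w(n/y)-w(n/v)=\frac1{\log2}\int_y^v1_{N<n\leqslant2N}\,\frac{dN}N.\tag{3.3}$$

For an arithmetic function $f$, write

$$f_{>v}(n)=f(n)w(n/v),\qquad f_{<v}=f-f_{>v}.$$

Thus $f_{>v}(n)$ vanishes for $n\leqslant v$, and $f_{<v}(n)$ vanishes for $n\geqslant2v$. Put

$$\theta=\mu_{>y}*1,\qquad\kappa=(\mu\rho)_{>u}.$$

Since $\mu_{<y}*1+\theta$ is the identity for Dirichlet convolution,

$$\Lambda_{>y}=\Lambda_{>y}*1*\mu_{<y}+(\Lambda_{>y}-\Lambda_{>u})*\theta+\Lambda_{>u}*(\theta-\kappa)+\Lambda_{>u}*\kappa.\tag{3.4}$$

Multiply by $a_n$ and sum over $n$. Call the four sums on the right $T,S_1,S_2,S_3$. The sum on the left differs from $S(x)$ by at most $LA(2y)\leqslant LA(\sqrt x)$, so (1.1) gives

$$S(x)=T+S_1+S_2+S_3+O(AL^{-1}).\tag{3.5}$$

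## 4. Evaluation of $T$

We have $\Lambda_{>y}*1=\log-\Lambda_{<y}*1$. Hence $T$ is the sum in Lemma 2 with

$$\phi_d(t)=\mu_{<y}(d)\log(t/d)-(\mu_{<y}*\Lambda_{<y})(d),$$

which vanishes for $d\geqslant4y^2$. For $n\leqslant x$,

$$\sum_d{}^{\flat}\,g(d)\phi_d(n)=\sum_b\mu_{<y}(b)g(b)\log\frac nb-\sum_p\Lambda_{<y}(p)g(p)\sum_{(b,p)=1}\mu_{<y}(b)g(b).$$

The double sum is $O(L^{-4})$ by (2.6) and (1.3). To the first sum apply (2.5) with $\psi(t)=(1-w(t/y))\log(n/t)$. This function has derivative $-1/t$ on $[1,y)$ and variation $O(L)$ on $[y,2y]$. By Lemma 3 the sum equals

$$\int_1^yM_1(t)\frac{dt}t+O(L^{-5})=H+O(L^{-5}).$$

Consequently

$$T=HA+O(AL^{-2}).\tag{4.1}$$

## 5. Estimation of $S_1$

With $V(t)=w(t/y)-w(t/u)$ we have

$$S_1=\sum_m\sum_c\theta(m)V(c)\Lambda(c)a_{mc}.$$

Take $C=x/D$. For squarefree $c>1$, start from $\Lambda(c)=\sum_{\ell\mid c}\mu(\ell)\log(c/\ell C)$ and separate the positive logarithms from the negative ones. In the latter, replace $\ell$ by $c/\ell$. This gives

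$$\Lambda(c)=\sum_{\ell\mid c}\mu(\ell)\log^+\frac c{\ell C}-\mu(c)\int_1^C\gamma(c,t)\frac{dt}t.\tag{5.1}$$

Write $S_1=S^+-S^-$ accordingly. Since $|\theta|\leqslant\tau_3$, (3.3) and (B′) give

$$S^-\ll\int_y^u\int_1^CB(N,t)\frac{dt}t\frac{dN}N\ll AL^{-2}.$$

In $S^+$, expand $\theta(m)=\sum_{\nu b=m}\mu_{>y}(b)$. The result is the sum in Lemma 2 with

$$\phi_d(t)=\log^+\frac t{dC}\sum_{\nu b\ell=d}\mu_{>y}(b)\mu(\ell)V\Big(\frac t{\nu b}\Big),$$

which vanishes on $[1,x]$ for $d>x/C=D$. For $n\leqslant x$,

$$\sum_d{}^{\flat}\,g(d)\phi_d(n)=\sum_{\nu\ell\leqslant x}\mu^2(\nu\ell)\mu(\ell)g(\nu\ell)\sum_{(b,\nu\ell)=1}\mu(b)g(b)\psi(b),$$

where

$$\psi(t)=w\Big(\frac ty\Big)V\Big(\frac n{\nu t}\Big)\log^+\frac n{\nu\ell Ct}.$$

This function vanishes outside $[y,x]$ and has total variation $O(L)$. So the inner sum is $O(L^{-4})$ by (2.6). The outer sum costs at most $\prod_{p\leqslant x}(1+2g(p))\ll L^2$. Hence $S^+\ll AL^{-2}$, and

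$$S_1\ll AL^{-2}.\tag{5.2}$$

## 6. Estimation of $S_2$

In the sum

$$S_2=\sum_c\sum_k\Lambda_{>u}(c)\big(\theta(k)-\kappa(k)\big)a_{ck},$$

only squarefree $k\leqslant x/u$ occur. Put $u_\nu=u/\nu$ for $\nu\in\mathcal E$, and $u_\nu=u$ otherwise. By (3.2) we have $y\leqslant u_\nu\leqslant u$ in both cases.

If $k=\nu b$ with $\nu\notin\mathcal E$, then $\nu>z\geqslant x/u^2$. Thus $b<u$ and $w(b/u_\nu)=0$. By (1.6), therefore,

$$\kappa(k)=\sum_{\nu b=k,\ \nu\in\mathcal E}\mu(b)w(\nu b/u)=\sum_{\nu b=k}\mu(b)w(b/u_\nu).$$

Subtract this from $\theta(k)=\sum_{\nu b=k}\mu(b)w(b/y)$ and use (3.3). We obtain

$$S_2=\frac1{\log2}\sum_c\sum_\nu\Lambda_{>u}(c)\int_y^{u_\nu}\sum_{N<b\leqslant2N}\mu(b)a_{c\nu b}\,\frac{dN}N.$$

Take the absolute value of the sum over $b$, extend the integral to $u$, and put $m=c\nu$. Since $\sum_{c\mid m}\Lambda(c)\leqslant L$ and $\gamma(b,1)=1$, (B′) gives

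$$S_2\ll L\int_y^uB(N,1)\frac{dN}N\ll AL^{-2}.\tag{6.1}$$

## 7. Estimation of $S_3$

The function $\kappa(k)$ vanishes for $k\leqslant u$ and satisfies $|\kappa(k)|\leqslant\rho(k)$. Since $\rho\geqslant0$,

$$|S_3|\leqslant\sum_{u<p<x/u}\log p\sum_k\rho(k)a_{pk}=\sum_{u<p<x/u}\log p\sum_{\nu\in\mathcal E}\mu(\nu)A_{p\nu}(x).$$

By (3.2) we have $p>\nu$ and $p\nu\leqslant D$ here. The moduli $p\nu$ are therefore distinct and squarefree, and (R′) yields

$$|S_3|\leqslant A\Big(\sum_{u<p<x/u}g(p)\log p\Big)\Big(\sum_{\nu\in\mathcal E}\mu(\nu)g(\nu)\Big)+O(AL^{-3}).$$

The first factor is $O(\log\delta)$ by (1.3), because $x/u^2=\delta^2$. The second is $O(1/\log z)$ by Lemma 4. As $\log\delta/\log z\gg L^{-1}$, we conclude that

$$S_3\ll A\frac{\log\delta}{\log z}.\tag{7.1}$$

Inserting (4.1), (5.2), (6.1) and (7.1) in (3.5) gives (3.1), and the theorem is proved. □
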